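\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\dc}{\mathrm{DC}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Localization for monotone operators via the Toda flow]{Localization for Lipschitz monotone operators with power-law hopping via the Toda flow}
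\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cao, Shi and Wang on spectral and dynamical localization for Lipschitz monotone quasi-periodic operators on $\Z^d$ with weak power-law hopping. It covers every allowed phase and every hopping exponent $r$ above the Diophantine exponent $\tau$, and it uses neither multiscale analysis nor a KAM iteration. Cauchy interlacing separates the eigenvalues of periodic approximants in advance. One bootstrap estimate for the Toda flow then localizes their eigenvectors, uniformly in the period.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}\label{sec:model}
Let $d\ge1$. This paper concerns the operators on $\ell^2(\Z^d)$ given by
\begin{equation}\label{eq:model}
 (\cH(\theta)v)(n)=f(\theta+n\cdot\om)v(n)+\eps\sum_{k\in\Z^d}\phi(k)v(n-k),
\end{equation}
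with phase $\theta\in\R$ and coupling $\eps\in\R$. We write $|k|$ for the maximum norm, $\br k=1+|k|$ and $\|x\|_\T=\dist(x,\Z)$. Given $\gamma>0$ and $\tau>d$, the notation $\om\in\dc$ means that $\om\in\R^d$ and
\begin{equation}\label{eq:dc}
 \|k\cdot\om\|_\T\ge\gamma\br k^{-\tau},\qquad k\in\Z^d\setminus\{0\}.
\end{equation}
The hopping $\phi:\Z^d\to\mathbb C$ obeys
\begin{equation}\label{eq:hopping}
 \phi(0)=0,\qquad \phi(-k)=\overline{\phi(k)},\qquad |\phi(k)|\le C_0\br k^{-r},
\end{equation}
where $r>d$ and $C_0=C_0(r,\phi)\ge1$. The potential $f:\R\to[-\infty,\infty)$ is $1$-periodic and finite on $(0,1)$, and there is $L>0$ with
\begin{equation}\label{eq:monotone}
 f(\theta_2)-f(\theta_1)\ge L(\theta_2-\theta_1),\qquad 0\le\theta_1<\theta_2<1.
\end{equation}
It need not be bounded or continuous. The allowed phases form the set
\[
 \Theta=\{\theta\in\R: f(\theta+n\cdot\om)\ne-\infty\text{ for all }n\in\Z^d\}.
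\]
Since $\phi\in\ell^1$, the hopping term is bounded. Hence, for $\theta\in\Theta$, the operator $\cH(\theta)$ is self-adjoint on the maximal domain of its diagonal part.

\subsection{Motivation}
Cao, Shi and Wang (\cite{CSW}) recently proved that \eqref{eq:model} is localized at small coupling as soon as $r>\tau$. To our knowledge, theirs is the only previous proof of this result. It is an induction on scales which carries along a hierarchy of finite regions, local eigenvalue branches, iterated Schur complements and approximate eigenvectors.

The condition $r>\tau$ has a much simpler explanation. The first-order correction to an eigenvector, measured in $\ell^1$ with weight $\br k^\rho$, is at most a constant times
\begin{equation}\label{eq:first-order}
 |\eps|\sum_{k\ne0}\frac{\br k^{\rho-r}}{\|k\cdot\om\|_\T},
\end{equation}
and this series converges for $\rho<r-\tau$. We show that a periodic version of this one sum controls the exact eigenvectors.

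\subsection{Main results}
We reprove \cite[Theorem~1.1]{CSW} in full. Let $(e_n)$ be the standard basis, so that $e_n(m)=\delta_{mn}$. Inner products are antilinear in the first argument.

\begin{theorem}\label{thm:main}
Let $r>\tau>d$ and $\gamma,L>0$, and let $\phi$ satisfy \eqref{eq:hopping}. For $0<\rho<r-\tau$ there are positive constants $\eps_0,C_1,C_2$, depending only on $d,r,\tau,\gamma,L,\rho,C_0$ and with $C_1$ independent of $\rho$, such that the following holds for all $f$ as in Subsection~\ref{sec:model}, all $\om\in\dc$ and all $|\eps|<\eps_0$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item There is a $1$-periodic $E_\infty:\Theta\to\R$ with $\sup_\Theta|E_\infty-f|\le C_1\eps^2$ and
\begin{equation}\label{eq:E-monotone}
 E_\infty(\theta_2)-E_\infty(\theta_1)\ge L(\theta_2-\theta_1)
 \qquad\text{for }\theta_1<\theta_2\text{ in }\Theta\cap[0,1).
\end{equation}
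\item For each $\theta\in\Theta$, the numbers $E_\infty(\theta+n\cdot\om)$, $n\in\Z^d$, are distinct eigenvalues of $\cH(\theta)$. They have eigenvectors $\psi_{\theta,n}$ which form an orthonormal basis of $\ell^2(\Z^d)$ and satisfy
\begin{equation}\label{eq:main-vectors}
 \sup_n\sum_m|\psi_{\theta,n}(m)-\delta_{mn}|\br{m-n}^\rho\le C_2|\eps|.
\end{equation}
\item For each $\theta\in\Theta$,
\begin{equation}\label{eq:main-dynamics}
 \sup_{u\in\R}\sup_n\sum_m|\langle e_m,\exp(-\mathrm iu\cH(\theta))e_n\rangle|\br{m-n}^\rho\le3.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The constants are explicit. With $\sigma_\rho$ the convergent series \eqref{eq:sigma}, we take
\begin{equation}\label{eq:constants}
 \eps_0=(2^{r+6}C_0\sigma_\rho)^{-1},\qquad C_1=8C_0^2\sigma_0,\qquad C_2=4C_0\sigma_\rho.
\end{equation}
\end{remark}

\begin{remark}\label{rem:stronger}
The proof gives slightly more. The function $E_\infty$ and the eigenbases already exist for $|\eps|\le(2^{r+6}C_0\sigma_0)^{-1}$, a range independent of $\rho$. In this range $|\psi_{\theta,n}(m)-\delta_{mn}|\le h(m-n)$ for one function $h$, which is independent of $\theta$ and $n$ and satisfies $\sum_kh(k)\br k^\rho<\infty$ for all $\rho<r-\tau$.
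\end{remark}

\subsection{Related work}
In 1983, Bellissard, Lima and Scoppola (\cite{BLS}) treated meromorphic monotone potentials by a KAM scheme. In the same year, Craig (\cite{Craig}) and P\"oschel (\cite{Poschel}) solved an inverse problem, in which nonresonant eigenvalues are prescribed and the potential is constructed. Shi (\cite{Shi}) and Shi and Wen (\cite{ShiWen}) extended these methods to power-law hopping by Nash--Moser iteration.

For Lipschitz monotone potentials, Jitomirskaya and Kachkovskiy (\cite{JK}) and Kachkovskiy (\cite{K}) proved nonperturbative localization in one dimension. Cao (\cite{Cao}) later allowed exponentially decaying hopping. In higher dimensions, small-coupling localization is due to Cao, Shi and Zhang (\cite{CSZ}) and, independently, to Kachkovskiy, Parnovski and Shterenberg (\cite{KPS}). Both proofs are inductive, and \cite{CSW} builds on the first. The closest precedent for our eigenvalue bound is \cite[Section~4]{JK}. There, monotonicity, rank-one interlacing and an approximate shift symmetry give level repulsion, up to an error term, for one-dimensional periodic restrictions.

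The Toda flow is a classical method of diagonalizing a matrix; see Deift, Nanda and Tomei (\cite{DNT}). In physics it appears as Mielke's variant (\cite{Mielke}) of Wegner's flow equations (\cite{Wegner}), and such flows have been used in nonrigorous studies of localization (\cite{Monthus,QTPR}). Treschev's continuous averaging (\cite{Treschev}) uses the same sign generator to turn small divisors into damping rates. Our bound for the sum \eqref{eq:first-order} follows the counting argument of R\"ussmann (\cite{Russmann}).

\subsection{Main ideas and new ingredients of the proof}
Replace $\om$ by a rational vector $p/q$ and order the sites by phase. The operator becomes a $q\times q$ matrix $H$, the sum of an increasing diagonal and a circulant. We diagonalize $H$ in three steps. The second is the main new estimate.

\smallskip\noindent
\textbf{1. The eigenvalues are separated in advance.}
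Deleting the first or the last row and column of $H$ leaves two matrices which differ by a diagonal matrix with entries at least $L/q$. By interlacing, consecutive eigenvalues of $H$ are at least $L/q$ apart, at any coupling. As in \cite{Craig,Poschel}, we can therefore use differences of exact eigenvalues as divisors. They never have to be updated.

\smallskip\noindent
\textbf{2. The Toda flow loses no decay.}
The generator of the flow is the off-diagonal part of the matrix with some signs changed, so it contains no denominator. Let $\mu(t)$ be its $\ell^1$ size. While $\int\mu$ is small, the entries keep their decay $\br k^{-r}$. Conversely, each entry is damped at a rate equal to its divisor, so this decay bounds $\int\mu$ by the periodic version of \eqref{eq:first-order} with $\rho=0$. The two bounds close a bootstrap.

\smallskip\noindent
\textbf{3. A homotopy matches eigenvalues with sites.}
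To control the diagonal during the flow, we assume that the $n$th unit eigenvector has modulus at least $1/2$ at site $n$. The flow improves $1/2$ to $3/4$, so continuity in the coupling removes the assumption. A homotopy in the coupling is also used in \cite{CSW}, where it identifies a local eigenvalue at each scale.

\subsection{Outline of this paper}
Section~\ref{sec:prelim} fixes the matrix norms. Section~\ref{sec:finite} carries out the three steps above. Section~\ref{sec:approx} defines the periodic approximants, and Section~\ref{sec:localization} deduces Theorem~\ref{thm:main} by compactness. The small-divisor sum is bounded in Appendix~\ref{app:sum}. Only textbook results are used without proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $q\ge2$ and $G=\Z/q\Z$. When order matters, we identify $G$ with $\{0,\dots,q-1\}$. A \emph{length} on $G$ is a nonnegative function $|\cdot|_G$ with $|0|_G=0$, $|-k|_G=|k|_G$ and $|j+k|_G\le|j|_G+|k|_G$. We put $\br k_G=1+|k|_G$ and denote convolution on $G$ by $*$. We also write $\Lambda_N=\{k\in\Z^d:|k|\le N\}$ and $\{x\}=x-\lfloor x\rfloor$.

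\subsection{Weighted matrix norms}
For a matrix $M$ indexed by $G$ and for $\rho\ge0$, set
\[
 M^\sharp(k)=\max_{n\in G}|M(n+k,n)|,\qquad
 \|M\|_\rho=\sum_{k\in G}M^\sharp(k)\br k_G^\rho.
\]
Every row and every column of $M$ has $\ell^1$ norm at most $\|M\|_0$. The following facts are standard.

\begin{lemma}\label{lem:norms}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item $(M_1M_2)^\sharp\le M_1^\sharp*M_2^\sharp$ and $\|M_1M_2\|_\rho\le\|M_1\|_\rho\|M_2\|_\rho$.
\item If $M^\sharp(k)\le b\br k_G^{-r}$ for all $k$, then $(M^\sharp*M^\sharp)(k)\le2^{r+1}b\|M\|_0\br k_G^{-r}$.
\item If $A(t)$ is continuous, $U'=UA$ and $U(0)=I$, then
\[
 \|U(t)-I\|_\rho\le\exp\Bigl(\int_0^t\|A(s)\|_\rho\,ds\Bigr)-1,\qquad t\ge0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the formula for a matrix product and $\br{j+k}_G\le\br j_G\br k_G$. In each term $M^\sharp(j)M^\sharp(k-j)$ of the convolution in (2), one of $\br j_G$ and $\br{k-j}_G$ is at least $\br k_G/2$. The term is thus at most $2^rb\br k_G^{-r}(M^\sharp(j)+M^\sharp(k-j))$, and we sum over $j$. For (3), the function $y=1+\|U-I\|_\rho$ satisfies $y(t)\le1+\int_0^ty(s)\|A(s)\|_\rho\,ds$ by (1), and Gronwall's inequality applies.
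\end{proof}

\subsection{Finite-dimensional spectral facts}\label{sec:spectral}
Let $\lambda_0(M)\le\lambda_1(M)\le\cdots$ be the eigenvalues of a Hermitian matrix $M$. We use two consequences of the min--max principle (\cite[Section~4.3]{HJ}). If $M_2\ge M_1+cI$, then $\lambda_j(M_2)\ge\lambda_j(M_1)+c$. If $\widetilde M$ is obtained from $M$ by deleting one row and the corresponding column, then
\begin{equation}\label{eq:interlacing}
 \lambda_j(M)\le\lambda_j(\widetilde M)\le\lambda_{j+1}(M).
\end{equation}
We also use that the spectral projection of a simple eigenvalue depends continuously on the matrix.

\section{Diagonalization in finite volume}\label{sec:finite}

Fix any length on $G$ and a number $a>0$. In this section, $H$ is a Hermitian matrix
\begin{equation}\label{eq:H}
 H(m,n)=F_n\delta_{mn}+w(m-n),\qquad m,n\in G,
\end{equation}
such that
\begin{equation}\label{eq:H-assumptions}
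 F_{j+1}-F_j\ge L/q\quad(0\le j\le q-2),\qquad w(0)=0,\qquad |w(k)|\le a\br k_G^{-r}.
\end{equation}
Write $\lambda_n=\lambda_n(H)$ and $D=\diag(\lambda_0,\dots,\lambda_{q-1})$, and put
\begin{equation}\label{eq:S}
 \Delta(k)=L\|k/q\|_\T,\qquad
 S_\rho=\sum_{k\in G\setminus\{0\}}\frac{\br k_G^{\rho-r}}{\Delta(k)},\qquad K=2^{r+4}.
\end{equation}
Note that $K\ge32$, because $r>1$. The only smallness condition is
\begin{equation}\label{eq:small}
 4KaS_0\le1.
\end{equation}

\begin{theorem}\label{thm:finite}
Under \eqref{eq:H-assumptions} and \eqref{eq:small}, there is a unitary matrix $U$ such that
\begin{equation}\label{eq:U}
 HU=UD,\qquad \|U-I\|_\rho\le e^{2aS_\rho}-1\quad\text{for all }\rho\ge0.
\end{equation}
Moreover, $|\lambda_n-F_n|\le8a^2S_0$ for every $n$.
\end{theorem}

\subsection{Separation of the eigenvalues}

\begin{lemma}\label{lem:gaps}
Under \eqref{eq:H-assumptions},
\begin{equation}\label{eq:gaps}
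 \lambda_n-\lambda_m\ge L(n-m)/q,\qquad0\le m\le n\le q-1.
\end{equation}
In particular, the spectrum is simple and $|\lambda_m-\lambda_n|\ge\Delta(m-n)$ for all $m,n\in G$.
\end{lemma}
\begin{proof}
Let $H_-$ and $H_+$ be the principal submatrices with indices $0,\dots,q-2$ and $1,\dots,q-1$. As $(q-1)\times(q-1)$ matrices they have the same off-diagonal entries, so $H_+-H_-=\diag(F_{j+1}-F_j)\ge(L/q)I$. By \eqref{eq:interlacing},
\[
 \lambda_{j+1}(H)\ge\lambda_j(H_+)\ge\lambda_j(H_-)+L/q\ge\lambda_j(H)+L/q.\qedhere
\]
\end{proof}

\subsection{The Toda flow}
Let $\varphi_n$ be a unit eigenvector of $H$ for $\lambda_n$. By Lemma~\ref{lem:gaps}, the number
\[
 \kappa(H)=\min_{n\in G}|\varphi_n(n)|
\]
does not depend on the choice of these vectors.

\begin{proposition}\label{prop:flow}
Assume \eqref{eq:H-assumptions}, \eqref{eq:small} and $\kappa(H)\ge1/2$. Then some unitary $U$ satisfies \eqref{eq:U}.
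\end{proposition}
\begin{proof}
\emph{The equation.}
Consider the initial value problem
\begin{equation}\label{eq:flow}
 U'=UA,\qquad U(0)=I,\qquad A(m,n)=\sgn(\lambda_n-\lambda_m)\,(U^*HU)(m,n),
\end{equation}
where $\sgn0=0$. The matrix $A$ is skew-Hermitian. Thus \eqref{eq:flow} is given by a smooth vector field on the compact unitary group, and its solution exists for all $t\ge0$. Let
\[
 R(t)=U(t)^*HU(t)-D,\qquad\mu(t)=\|A(t)\|_0.
\]
Then $A^\sharp(0)=0$ and $A^\sharp(k)=R^\sharp(k)$ for $k\ne0$. Differentiation gives $R'=[D+R,A]$, that is,
\begin{equation}\label{eq:entries}
 R'(m,n)=-|\lambda_m-\lambda_n|\,R(m,n)+[R,A](m,n).
\end{equation}
For $m\ne n$, the initial value of $R(m,n)$ is $w(m-n)$. Hence the inequalities
\begin{equation}\label{eq:bootstrap}
 A(t)^\sharp(k)<2a\br k_G^{-r}\quad(k\in G),\qquad K\int_0^t\mu(s)\,ds<\frac12
\end{equation}
hold at $t=0$. Let $T\in(0,\infty]$ be the first time at which one of them fails, with $T=\infty$ if none does.

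\emph{The diagonal entries.}
Let $t<T$. By Lemma~\ref{lem:norms}(3), $\|U-I\|_0\le e^{1/(2K)}-1\le1/4$. Fix $n$ and consider the unit vector $v=U^*\varphi_n$. It satisfies
\[
 |v(n)|=|\langle Ue_n,\varphi_n\rangle|\ge|\varphi_n(n)|-\|U-I\|_0\ge1/4
\]
and $(D+R)v=\lambda_nv$. The $n$th component of the last equation reads
\[
 R(n,n)v(n)=-\sum_{m\ne n}R(n,m)v(m).
\]
The right-hand side has modulus at most $\mu$. Therefore $R^\sharp(0)\le4\mu$.

\emph{The off-diagonal entries.}
Combining this bound with \eqref{eq:bootstrap} and Lemma~\ref{lem:norms}(1)--(2), we find for $t<T$ that
\begin{align*}
 [R,A]^\sharp(k)&\le2R^\sharp(0)A^\sharp(k)+2(A^\sharp*A^\sharp)(k)\\
 &\le(16+2^{r+3})a\mu\br k_G^{-r}\le Ka\mu\br k_G^{-r}.
\end{align*}
Apply Duhamel's formula to \eqref{eq:entries} with $m-n=k\ne0$. The damping rate is at least $\Delta(k)$ by Lemma~\ref{lem:gaps}. Taking the maximum over $n$, we obtain
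\begin{equation}\label{eq:duhamel}
 A(t)^\sharp(k)\le a\br k_G^{-r}\Bigl(e^{-t\Delta(k)}+K\int_0^te^{-(t-s)\Delta(k)}\mu(s)\,ds\Bigr),\qquad t<T.
\end{equation}

\emph{Closing the bootstrap.}
We use \eqref{eq:duhamel} twice, each time with $K\int_0^T\mu\le1/2$. Bounding the exponentials by $1$ gives
\begin{equation}\label{eq:pointwise}
 A(t)^\sharp(k)\le\tfrac32a\br k_G^{-r},\qquad t<T.
\end{equation}
Integrating in $t$ and exchanging the two integrals gives
\[
 \int_0^TA(t)^\sharp(k)\,dt\le\frac{a\br k_G^{-r}}{\Delta(k)}\Bigl(1+K\int_0^T\mu(s)\,ds\Bigr)\le\frac32\,\frac{a\br k_G^{-r}}{\Delta(k)}.
\]
Multiply by $\br k_G^\rho$ and sum over $k\ne0$ to get
\begin{equation}\label{eq:integrated}
 \int_0^T\|A(t)\|_\rho\,dt\le\tfrac32aS_\rho,\qquad\rho\ge0.
\end{equation}
With $\rho=0$ and \eqref{eq:small}, this yields $K\int_0^T\mu\le3/8$. If $T$ were finite, this bound, \eqref{eq:pointwise} and continuity would show that \eqref{eq:bootstrap} still holds at $T$. Hence $T=\infty$.

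\emph{Convergence.}
Since $\|U'\|_0\le\frac54\mu$ is integrable, $U(t)$ has a unitary limit as $t\to\infty$. Then $R(t)$ also converges. Its limit is zero, because $\|R\|_0\le5\mu$ is integrable. By \eqref{eq:integrated} and Lemma~\ref{lem:norms}(3), the limit of $U(t)$ satisfies \eqref{eq:U}.
\end{proof}

\subsection{Homotopy in the coupling constant}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Since $e^x-1\le2x$ on $[0,1]$, conditions \eqref{eq:small} and \eqref{eq:U} imply
\begin{equation}\label{eq:U0}
 \|U-I\|_0\le4aS_0\le1/4.
\end{equation}
For $\xi\in[0,1]$, let $H_\xi$ be the matrix \eqref{eq:H} with $\xi w$ in place of $w$. It satisfies \eqref{eq:H-assumptions} with the same $a$, so its spectrum is simple. Its spectral projections are therefore continuous in $\xi$, and so is $\kappa(H_\xi)$. Also $\kappa(H_0)=1$, because $F_n$ is increasing.

Suppose that $\kappa(H_\xi)\ge1/2$. Proposition~\ref{prop:flow} then provides a matrix $U$ whose $n$th column is a unit eigenvector for $\lambda_n(H_\xi)$, and \eqref{eq:U0} gives $\kappa(H_\xi)\ge3/4$. Thus $\kappa(H_\xi)$ takes no value in $[1/2,3/4)$. By the intermediate value theorem, $\kappa(H_1)\ge3/4$, and Proposition~\ref{prop:flow} proves \eqref{eq:U} for $H=H_1$.

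Finally, the $(n,n)$ entry of $HU=UD$ gives
\[
 |\lambda_n-F_n|\,|U(n,n)|=\Bigl|\sum_{m\ne n}w(n-m)U(m,n)\Bigr|\le a\|U-I\|_0\le4a^2S_0.
\]
Since $|U(n,n)|\ge1/2$, the eigenvalue bound follows.
\end{proof}

\section{Periodic approximation}\label{sec:approx}
From now on, $r>\tau$, $\om\in\dc$ and $a=C_0|\eps|$. We assume $\eps\ne0$, since otherwise Theorem~\ref{thm:main} holds with $E_\infty=f$ and $\psi_{\theta,n}=e_n$.

\subsection{The frequency}
Call $(p,q)\in\Z^d\times\Z$ a \emph{Dirichlet pair} if
\begin{equation}\label{eq:dirichlet}
 q\ge2,\qquad\gcd(p_1,\dots,p_d,q)=1,\qquad|q\om-p|\le q^{-1/d}.
\end{equation}
Such pairs exist with $q$ arbitrarily large. Indeed, for every integer $Q\ge1$, Dirichlet's approximation theorem gives $p,q$ with $1\le q\le Q^d$ and $|q\om-p|\le1/Q$. Cancelling a common factor preserves both inequalities, and $q\to\infty$ as $Q\to\infty$ because $\om\notin\mathbb Q^d$.

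A Dirichlet pair defines a surjective homomorphism $\pi:\Z^d\to G=\Z/q\Z$ and a length on $G$ by
\begin{equation}\label{eq:length}
 \pi(k)=k\cdot p\bmod q,\qquad|j|_G=\min\{|k|:\pi(k)=j\}.
\end{equation}

\begin{lemma}\label{lem:sum}
For $0\le\rho<r-\tau$ there is a finite $\sigma_\rho=\sigma_\rho(d,r,\tau,\gamma,L)$, nondecreasing in $\rho$, such that $S_\rho\le\sigma_\rho$ for every Dirichlet pair and the length \eqref{eq:length}.
\end{lemma}
This counting estimate is proved in Appendix~\ref{app:sum}.

\subsection{The matrices}
Since $f$ may jump at many points of an orbit, we make $f(x)-Lx$ constant near its jumps before sampling it. Let $X$ be the interval, $[0,1)$ or $(0,1)$, of those $x\in[0,1)$ for which $f(x)$ is finite. By \eqref{eq:monotone}, the function $g(x)=f(x)-Lx$ is nondecreasing on $X$, so it has at most countably many discontinuities. Choose finite nonempty sets $Z_1\subset Z_2\subset\cdots\subset X$ whose union $Z$ is dense in $X$ and contains all of them. For $y\in\R$, let $z_\nu(y)$ be the point of $Z_\nu$ nearest to $y$, the smaller one in case of a tie. The map $z_\nu$ is nondecreasing.

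For each $\nu\ge1$, choose a Dirichlet pair with $q\ge\nu$ so large that
\begin{enumerate}[label=\textup{(\alph*)}]
\item distinct points of $Z_\nu$ are more than $6/q$ apart;
\item $\pi$ is injective on $\Lambda_\nu$.
\end{enumerate}
Property (b) holds for large $q$ by \eqref{eq:dc}, since $k\in\Lambda_{2\nu}$ and $\pi(k)=0$ imply $\|k\cdot\om\|_\T\le2d\nu/q$. It gives $|\pi(k)|_G=|k|$ for $k\in\Lambda_\nu$. We suppress the dependence of $p,q,G,\pi$ on $\nu$.

Let $H^{(\nu)}$ be the matrix \eqref{eq:H} with
\[
 F^{(\nu)}_j=g(z_\nu(j/q))+Lj/q\quad(0\le j\le q-1),\qquad
 w^{(\nu)}(\pi(k))=\eps\phi(k)\quad(k\in\Lambda_\nu),
\]
and with $w^{(\nu)}=0$ outside $\pi(\Lambda_\nu)$. It is Hermitian and satisfies \eqref{eq:H-assumptions}. To a phase $\theta\in\R$ we attach the site
\[
 j_\nu(\theta)=(\lfloor q\theta\rfloor+2)\bmod q,
\]
which is $1$-periodic in $\theta$. The shift by $2$ ensures that the phase $0$ is approached from the right.

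\begin{lemma}\label{lem:potential}
For $\theta\in\Theta$ and $m\in\Z^d$, we have $F^{(\nu)}_{j_\nu(\theta)+\pi(m)}\to f(\theta+m\cdot\om)$ as $\nu\to\infty$.
\end{lemma}
\begin{proof}
Let $x=\{\theta+m\cdot\om\}\in X$. The class $j_\nu(\theta)+\pi(m)$ contains the integer
\[
 i_\nu=\lfloor q\theta\rfloor+2+m\cdot p-q\lfloor\theta+m\cdot\om\rfloor
 =qx+2-\{q\theta\}+m\cdot(p-q\om).
\]
The last term tends to zero by \eqref{eq:dirichlet}. So, for large $\nu$, the point $y_\nu=i_\nu/q$ satisfies $0\le x\le y_\nu\le x+3/q<1$, and the entry in question equals $g(z_\nu(y_\nu))+Ly_\nu$.

If $x\in Z$, then $z_\nu(y_\nu)=x$ for large $\nu$, by (a). If $x\notin Z$, then $g$ is continuous at $x$ and $|z_\nu(y_\nu)-x|\le\dist(x,Z_\nu)+6/q\to0$. In both cases the entry tends to $g(x)+Lx=f(x)$.
\end{proof}

\section{Localization}\label{sec:localization}
Assume that $4Ka\sigma_0\le1$, which is the range of Remark~\ref{rem:stronger}. By Lemma~\ref{lem:sum}, Theorem~\ref{thm:finite} applies to every $H^{(\nu)}$. Let $U_\nu$ be the resulting unitary matrix.

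\subsection{Limiting eigenvectors}

\begin{lemma}\label{lem:limit}
There are a function $E_\infty$ as in Theorem~\ref{thm:main}\textup{(1)}, with $C_1=8C_0^2\sigma_0$, and a function $h:\Z^d\to[0,\infty)$ satisfying
\begin{equation}\label{eq:h}
 \sum_kh(k)\br k^\rho\le e^{2a\sigma_\rho}-1,\qquad0\le\rho<r-\tau,
\end{equation}
with the following property. For each $\theta\in\Theta$, the operator $\cH(\theta)$ has a unit eigenvector $v_\theta$ with eigenvalue $E_\infty(\theta)$ such that $|v_\theta(k)-\delta_{k0}|\le h(k)$ for all $k$.
\end{lemma}
\begin{proof}
For $\theta\in\Theta$ and $k\in\Z^d$, put
\begin{gather*}
 E_\nu(\theta)=\lambda_{j_\nu(\theta)}(H^{(\nu)}),\qquad
 v_{\nu,\theta}(k)=U_\nu\bigl(j_\nu(\theta)+\pi(k),j_\nu(\theta)\bigr),\\
 h_\nu(k)=(U_\nu-I)^\sharp(\pi(k)).
\end{gather*}
Unitarity gives $|v_{\nu,\theta}|\le1$ and $h_\nu\le2$. Theorem~\ref{thm:finite} gives
\begin{equation}\label{eq:E-nu}
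 |E_\nu(\theta)-F^{(\nu)}_{j_\nu(\theta)}|\le8a^2\sigma_0=C_1\eps^2,
\end{equation}
so $E_\nu(\theta)$ is bounded in $\nu$ by Lemma~\ref{lem:potential}. To treat all phases at once, fix a free ultrafilter on $\mathbb N$ and let $\Lim$ be the limit along it. It is defined for every bounded sequence, extends the ordinary limit, and respects continuous operations and non-strict inequalities. Define
\[
 E_\infty(\theta)=\Lim E_\nu(\theta),\qquad v_\theta(k)=\Lim v_{\nu,\theta}(k),\qquad h(k)=\Lim h_\nu(k).
\]

\emph{The eigenvalues.}
The function $E_\infty$ is $1$-periodic, and $|E_\infty-f|\le C_1\eps^2$ by \eqref{eq:E-nu} and Lemma~\ref{lem:potential}. Let $\theta_1<\theta_2$ lie in $\Theta\cap[0,1)$. For large $\nu$ we have $\lfloor q\theta_2\rfloor+2\le q-1$, so \eqref{eq:gaps} gives $E_\nu(\theta_2)-E_\nu(\theta_1)\ge L(\theta_2-\theta_1)-L/q$. This proves \eqref{eq:E-monotone}.

\emph{Decay and normalization.}
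Let $1\le N\le\nu$ and $0\le\rho<r-\tau$. By (b), $\pi$ maps $\Lambda_N$ bijectively onto $\{j:|j|_G\le N\}$ and preserves lengths there. Hence $|v_{\nu,\theta}(k)-\delta_{k0}|\le h_\nu(k)$ on $\Lambda_N$, and
\[
 \sum_{k\in\Lambda_N}h_\nu(k)\br k^\rho\le\|U_\nu-I\|_\rho\le e^{2a\sigma_\rho}-1.
\]
Since the columns of $U_\nu$ are unit vectors, we also have
\[
 0\le1-\sum_{k\in\Lambda_N}|v_{\nu,\theta}(k)|^2\le\sum_{|j|_G>N}(U_\nu-I)^\sharp(j)\le N^{-\rho}(e^{2a\sigma_\rho}-1).
\]
Apply $\Lim$ and then let $N\to\infty$, taking $\rho>0$ in the last display. We obtain $|v_\theta(k)-\delta_{k0}|\le h(k)$, the bound \eqref{eq:h}, and $\|v_\theta\|_{\ell^2}=1$.

\emph{The equation.}
Column $j_\nu(\theta)$ of $U_\nu$ is an eigenvector of $H^{(\nu)}$. At the site $j_\nu(\theta)+\pi(m)$, where $m\in\Z^d$, this says that
\[
 F^{(\nu)}_{j_\nu(\theta)+\pi(m)}v_{\nu,\theta}(m)+\eps\sum_{k\in\Lambda_\nu}\phi(k)v_{\nu,\theta}(m-k)=E_\nu(\theta)v_{\nu,\theta}(m).
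\]
The tails of the sum are small uniformly in $\nu$, because $\phi\in\ell^1$ and $|v_{\nu,\theta}|\le1$. We may therefore apply $\Lim$ term by term. By Lemma~\ref{lem:potential},
\[
 f(\theta+m\cdot\om)v_\theta(m)=E_\infty(\theta)v_\theta(m)-\eps\sum_{k\in\Z^d}\phi(k)v_\theta(m-k).
\]
The right-hand side is square summable in $m$. So $v_\theta$ lies in the domain of $\cH(\theta)$ and is the required eigenvector.
\end{proof}

\subsection{Completeness and dynamical localization}
As in \cite{KPS,CSW}, the translates of the vectors $v_\theta$ are complete because they are close to the standard basis.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (1) is part of Lemma~\ref{lem:limit}. Fix $\theta\in\Theta$ and set
\[
 \psi_{\theta,n}(m)=v_{\theta+n\cdot\om}(m-n),\qquad\text{so that}\qquad|\psi_{\theta,n}(m)-\delta_{mn}|\le h(m-n).
\]
By \eqref{eq:model}, $\psi_{\theta,n}$ is a unit eigenvector of $\cH(\theta)$ with eigenvalue $E_\infty(\theta+n\cdot\om)$. The points $\theta+n\cdot\om$ are distinct modulo $1$, so these eigenvalues are distinct by \eqref{eq:E-monotone}. The vectors $\psi_{\theta,n}$ are therefore orthonormal.

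By \eqref{eq:h}, $\sum_kh(k)\le4a\sigma_0\le1/2$. If $v\in\ell^2$ is orthogonal to every $\psi_{\theta,n}$, then
\[
 |v(n)|=|\langle\psi_{\theta,n}-e_n,v\rangle|\le\tfrac12\sup_m|v(m)|\qquad\text{for all }n,
\]
which forces $v=0$. This proves completeness, and with it Remark~\ref{rem:stronger}.

Now fix $0<\rho<r-\tau$ and let $|\eps|<\eps_0$, with the constants \eqref{eq:constants}. Then $4Ka\sigma_0\le4Ka\sigma_\rho\le1$. Thus everything above applies, and \eqref{eq:h} gives
\[
 \sum_kh(k)\br k^\rho\le4a\sigma_\rho=C_2|\eps|\le1/2.
\]
This proves \eqref{eq:main-vectors}. Finally, put $b(k)=\delta_{k0}+h(k)$. Expanding in the eigenbasis, we get
\[
 |\langle e_m,\exp(-\mathrm iu\cH(\theta))e_n\rangle|\le\sum_l|\psi_{\theta,l}(m)|\,|\psi_{\theta,l}(n)|\le\sum_lb(m-l)\,b(n-l).
\]
Since $\br{m-n}\le\br{m-l}\br{n-l}$, the sum in \eqref{eq:main-dynamics} is at most $\bigl(\sum_kb(k)\br k^\rho\bigr)^2\le9/4<3$.
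\end{proof}

\appendix
\section{The small-divisor sum}\label{app:sum}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Let $\gamma'=\min\{1,\gamma/(d+1)\}$. We first show that
\begin{equation}\label{eq:dc-G}
 \|j/q\|_\T\ge\gamma'\br j_G^{-\tau},\qquad j\in G\setminus\{0\}.
\end{equation}
Choose $k$ with $\pi(k)=j$ and $|k|=|j|_G$, and note that $\|j/q\|_\T\ge1/q$. If $|k|\ge q^{1/d}$, then $1/q\ge|k|^{-d}\ge\br k^{-\tau}$. If $|k|<q^{1/d}$, then $|k\cdot(\om-p/q)|\le d/q$ by \eqref{eq:dirichlet}, and hence
\[
 \gamma\br k^{-\tau}\le\|k\cdot\om\|_\T\le\|j/q\|_\T+d/q\le(d+1)\|j/q\|_\T.
\]
In both cases \eqref{eq:dc-G} follows.

For an integer $N\ge2$, the set $B_N=\{j\in G:\br j_G\le N\}$ contains $0$ and has at most $(2N)^d$ elements. Applying \eqref{eq:dc-G} to differences, we see that the points $j/q$, $j\in B_N$, are at mutual distance at least $\eta=\gamma'(2N)^{-\tau}$ in $\R/\Z$. Represent them in $(-1/2,1/2]$. The $l$th point on either side of $0$ has modulus at least $l\eta$, so
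\[
 \sum_{j\in B_N\setminus\{0\}}\frac1{\|j/q\|_\T}\le\frac2\eta\sum_{l=1}^{(2N)^d}\frac1l\le\frac2{\gamma'}(2N)^\tau\bigl(1+d\log(2N)\bigr).
\]
Every $j\ne0$ satisfies $N/2<\br j_G\le N$ for one $N\in\{2,4,8,\dots\}$. Consequently,
\begin{equation}\label{eq:sigma}
 S_\rho\le\sigma_\rho:=\frac2{L\gamma'}\sum_{N\in\{2,4,8,\dots\}}(N/2)^{\rho-r}(2N)^\tau\bigl(1+d\log(2N)\bigr).
\end{equation}
The series converges for $\rho<r-\tau$, and each of its terms is nondecreasing in $\rho$.
\end{proof}

\end{document}
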